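# Minimax rates of inverse regression for longitudinal data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Yu and Wang [*Ann. Statist.* **42** (2014) 563–591] extended sliced inverse regression to covariate processes whose exact values are recorded at random times. We determine the minimax rate for estimating the effective dimension reduction space from such data, for every number $m\ge2$ of visits per subject and with the covariance operator unknown. The rate improves on the bound in the corrected version of their main theorem. For smooth processes and $m\ge3$, it also improves on the rate recently shown to be optimal for functional linear regression from noisy measurements, until both reach the rate for complete trajectories. Each additional visit raises the exponent of $n$, up to a number of visits set by the smoothness of the process. The estimator uses interpolation within a subject as a control variate.

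## 1. Introduction

We study the regression of a scalar response $Y$ on a random function $X$ on $[0,1]$, when each of $n$ trajectories is seen only at $m$ random times. The dimension reduction model is

$$Y=f(\langle\beta_1,X\rangle,\dots,\langle\beta_d,X\rangle,\varepsilon),\tag{1.1}$$

where $f$ is unknown and $\varepsilon$ is independent of $X$. The target is the effective dimension reduction (e.d.r.) space $\mathcal S=\operatorname{span}(\beta_1,\dots,\beta_d)$.

Sliced inverse regression [Li (1991), Duan and Li (1991)] recovers $\mathcal S$ from the regression of $X$ on $Y$. Ferré and Yao (2003, 2005) and Hsing and Ren (2009) developed it for complete trajectories. Suppose that the eigenvalues of the covariance operator $\Gamma$ decay like $j^{-\alpha}$ and that the directions have smoothness $s$. Chen et al. (2023) showed that the minimax squared error for complete trajectories is $n^{-2s/(2s+\alpha+1)}$, as in functional linear regression [Hall and Horowitz (2007)].

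Jiang, Yu and Wang (2014) treated longitudinal observations $X_i(T_{ij})$. Their main theorem was replaced in Jiang and Wang (2015). With their parameters written as $\alpha_1=\alpha$ and $2\alpha_2-\alpha_1-1=2s$, the corrected statement is

$$\|\hat\beta_j-\beta_j\|^2=O_p\big(L^{-2s}+L^{3\alpha+2}r_{n1}+L^{2\alpha-2s+3}r_{n2}\big).\tag{1.2}$$

Here $L$ is a truncation level and $r_{n1},r_{n2}$ are squared errors of bivariate smoothers. For bounded $m$, the best order available from (1.2) is $n^{-(2/3)\,2s/(2s+3\alpha+2)}$. Yao, Lei and Wu (2015) obtained a rate for cumulative slicing from sparse noisy data. Neither paper gives a lower bound.

The sharpest results for discretely observed covariates concern the linear model with measurement error. There the minimax squared $L_2$ error is

$$n^{-2s/(2s+\alpha+1)}+(nm)^{-2s/(2s+2\alpha+1)};\tag{1.3}$$

see Yan and Yao (2026a, 2026b) and, for known eigenfunctions, Cai and Li (2026). In (1.3), a bounded $m$ affects only the constant, and the complete-data rate requires $m\gtrsim n^{\alpha/(2s+\alpha+1)}$.

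One might expect (1.3) to persist in the model of Jiang, Yu and Wang, which has no measurement error, because the variation between subjects acts as noise. We show that it does not. A few subjects have several visits close together. For them, most of the between-subject variation can be removed by interpolation, and the gain outweighs their rarity. We find the resulting minimax rate exactly, including a logarithmic factor that appears for processes such as Brownian motion. The complete-data rate is reached as soon as $m\gtrsim n^{1/(2s+\alpha+1)}$. We also show that (1.3) is the minimax rate for the e.d.r. space when measurement error is present.

Several ingredients are borrowed. Cumulative slicing is due to Zhu, Zhu and Feng (2010). Wavelet projection methods and link conditions are standard in inverse problems [Cohen, Hoffmann and Reiß (2004), Cardot and Johannes (2010)]. Unbiased estimation of $\Gamma$ from products of distinct visits is used by Yan and Yao (2026a, 2026b). Interpolation as a control variate is classical in Monte Carlo integration [Bakhvalov (1959)], and Kassi and Patilea (2025) use a related device for the mean function. To our knowledge, the weighted within-subject construction below and the matching information bound are new.

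Section 2 gives the procedure and the main results. Section 3 contains examples and compares the rates, and Section 4 discusses limitations. Definitions and proofs are in the Appendix.

## 2. Main approaches and results

We use the usual linearity condition:

$$E\big(\langle b,X\rangle\mid\langle\beta_1,X\rangle,\dots,\langle\beta_d,X\rangle\big)\text{ is affine in the conditioning variables, for all }b\in L_2[0,1].\tag{2.1}$$

### 2.1. Identifiability of the e.d.r. space

Take the $\beta_l$ to be $\Gamma$-orthonormal and put $A_l=\langle\beta_l,X-EX\rangle$. Condition (2.1) gives $E(X-EX\mid A)=\sum_lA_l\Gamma\beta_l$. Since $X$ and $Y$ are independent given $A$,

$$g_y:=\operatorname{cov}(X,1\{Y\le y\})=\Gamma b_y,\qquad b_y=\sum_{l=1}^d\operatorname{cov}(A_l,1\{Y\le y\})\,\beta_l.\tag{2.2}$$

With $\Phi$ the standard normal distribution function, set

$$M=\int b_y\otimes b_y\,d\Phi(y).$$

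The range of $M$ lies in $\mathcal S$. A vector $c$ satisfies $\operatorname{cov}(c^TA,1\{Y\le y\})=0$ for almost all $y$ exactly when $E(c^TA\mid Y)=0$. Hence the range equals $\mathcal S$ if and only if $\Gamma_e=\operatorname{cov}\{E(X\mid Y)\}$ has rank $d$. In that case a rotation of the $\beta_l$ gives the directions studied by Jiang, Yu and Wang, which solve $\Gamma_e\beta_j=\Lambda_j\Gamma\beta_j$.

### 2.2. The methodology

The smoothness of $X$ is $\gamma=K+H$, where $K\ge0$ is an integer and $0<H<1$. Put

$$\alpha=2\gamma+1,\qquad \nu=\alpha/2,\qquad e_1=\dots=e_K=1,\qquad e_{K+1}=H.$$

Let $\{\psi_\lambda\}$ be the wavelet basis of Appendix A, with levels $|\lambda|\ge j_0$ and centres $x_\lambda$. Let $\Pi_J$ be the projection on the span $V_J$ of the levels up to $J$. For real $u$, define

$$\|b\|_u^2=\sum_\lambda2^{2u|\lambda|}\langle b,\psi_\lambda\rangle^2.$$

We describe the procedure for uniformly distributed times. An unknown time density is first reduced to this case by Lemma 2.1. The tuning parameters are a level $J$ and a fixed integer $a\ge0$.

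1. *Estimation of the scores.* Let $k=\min(m-2,K+1)$ and $q=\lfloor(m-1)/(k+1)\rfloor$. For each subject, set aside one time $T^*$. Divide $(k+1)q$ of the others, by index, into groups $G_0,\dots,G_k$ of size $q$.

   For $|\lambda|=j>j_0$ and $1\le l\le k$, let $\tau_l$ be the time in $G_l$ closest to $x_\lambda$, and put $D_l=\max(|\tau_l-x_\lambda|,2^{-j})$. Let $Q_\lambda$ be the polynomial of degree less than $k$ that interpolates the subject's values at $\tau_1,\dots,\tau_k$. Define
   $$Z_\lambda=\frac{\omega_\lambda}{q}\sum_{t\in G_0}\psi_\lambda(t)\{X(t)-Q_\lambda(t)\},\qquad \omega_\lambda=\prod_{l=1}^k\frac{D_l^{-2e_l}}{E D_l^{-2e_l}}.\tag{2.3}$$
   The expectations in $\omega_\lambda$ are known numbers. If $k=0$ or $|\lambda|=j_0$, take $Q_\lambda=0$ and $\omega_\lambda=1$. Also put $U(b)=b(T^*)X(T^*)$.

2. *Estimation of $g_y$ and $\Gamma$.* With $\widehat{\operatorname{cov}}$ the unbiased sample covariance across subjects, let
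   $$\hat g_y=\sum_{|\lambda|\le J+a}\widehat{\operatorname{cov}}(Z_\lambda,1\{Y\le y\})\psi_\lambda,\qquad \hat\Gamma b=\sum_{|\lambda|\le J+a}\widehat{\operatorname{cov}}(Z_\lambda,U(b))\psi_\lambda.$$

3. *Estimation of $\mathcal S$.* Let $\hat b_y$ be the minimizer of $\|\hat g_y-\hat\Gamma b\|_\nu$ over $b\in V_J$, of least norm if there are several. Let $\hat P$ be the projection on the $d$ leading eigenfunctions of $\hat M=\int\hat b_y\otimes\hat b_y\,d\Phi(y)$.

4. *Estimation of individual directions.* Apply steps 1–3 to half of the subjects, obtaining orthonormal eigenfunctions $\hat u_1,\dots,\hat u_d$. For each of the other $n_2$ subjects, let $U_i$ and $U_i'$ be the vector $(\hat u_l(t)X_i(t))_{l\le d}$ at the visits indexed 1 and 2. Let $\hat G$ be their symmetrized sample cross-covariance.

   Order these subjects by $Y$, in the spirit of Hsing and Carroll (1992), and let $\hat G_e$ be the symmetric part of
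   $$n_2^{-1}\sum_{i<n_2}U_{(i)}U_{(i+1)}^T-\bar U\bar U^T.$$
   Solve $\hat G_e\hat c_j=\hat\Lambda_j\hat G\hat c_j$ with $\hat c_j^T\hat G\hat c_j=1$ and decreasing $\hat\Lambda_j$. Set $\hat\beta_j=\sum_l\hat c_{jl}\hat u_l$.

**Remark 2.1.** Subtracting $Q_\lambda$ causes no bias, because $\psi_\lambda$ is orthogonal to polynomials of degree at most $K$. The weight $\omega_\lambda$ favours subjects whose interpolation error near $x_\lambda$ is small.

### 2.3. Asymptotic properties

Fix $\gamma$, $d$, $a$, a smoothness $s>1/2$ and a constant $B\ge1$. The subjects are i.i.d., and $X$ is jointly measurable.

(A.1) Each subject has $m=m_n\ge2$ times, which are i.i.d. and independent of $(X,Y)$. Their unknown density satisfies $p\ge1/B$ and $|p(t)-p(t')|\le B|t-t'|$.

(A.2) The map $t\mapsto X(t)$ is $K$ times continuously differentiable into the space $L_4$ of random variables. Moreover, $\|X^{(l)}(t)\|_{L_4}\le B$ for $l\le K$, and
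$$\|X^{(K)}(t)-X^{(K)}(t')\|_{L_4}\le B|t-t'|^H.$$

(A.3) For all $b\in L_2[0,1]$, $\|\Gamma b\|_\nu\le B\|b\|_{-\nu}$. For all $J$ and $b\in V_J$,
$$\|\Pi_{J+a}\Gamma b\|_\nu\ge B^{-1}2^{-J\nu}\|b\|.$$

(A.4) Conditions (1.1) and (2.1) hold. Some $\Gamma$-orthonormal basis of $\mathcal S$ satisfies $\|\beta_l\|\le B$ and $\|\beta_l-\Pi_J\beta_l\|\le B2^{-Js}$ for all $J$.

(A.5) The $d$th largest eigenvalue of $M$ is at least $1/B$.

Assumption (A.3) says that $\Gamma$ smooths by $\alpha$ derivatives. It requires neither known eigenfunctions nor gaps between eigenvalues, and Section 3 verifies it for standard processes. Let $\mathcal P$ be the class of models satisfying (A.1)–(A.5). Constants $c,C>0$ depend only on the fixed quantities and the basis, never on $n$ or $m$.

Put $\rho=K+(2H-1)_+$. Let $\ell(x)=\log(ex)$ if $H=1/2$, and $\ell(x)=1$ otherwise. The information that one subject carries at frequency $L\ge1$ turns out to be

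$$I_m(L)=\begin{cases}L^{m-2},&2\le m\le K+2,\\[2pt] m^{\alpha}(L/m)^{\rho}\,\ell(L/m),&m\ge K+3,\ L>m,\\[2pt] L^{\alpha},&m\ge K+3,\ L\le m.\end{cases}\tag{2.4}$$

Both $I_m(L)$ and $L^\alpha/I_m(L)$ are nondecreasing in $L$ and at least 1. Define $L_n$ and $r_{n,m}$ by

$$L_n^{2s+2\alpha+1}=nI_m(L_n),\qquad r_{n,m}=L_n^{-2s}.\tag{2.5}$$

The first lemma removes the unknown design density.

**Lemma 2.1.** *Under (A.1), there is a randomized rule, using only the times and $B$, that selects $n'\asymp n$ subjects and $m'\asymp m$ visits of each, with $m'\ge\min(m,K+3)$. The law of the selected data is within $o(1)$ in total variation of that of an i.i.d. sample with uniform times, uniformly over $\mathcal P$ and $m$.*

Since $I_{m'}\asymp I_m$, this selection does not change the order of $r_{n,m}$. The next two lemmas are stated for uniform times.

**Lemma 2.2.** *Under (A.2),*
$$E(Z_\lambda\mid X,Y)=\langle X,\psi_\lambda\rangle,\qquad \big\|E(Z_\lambda^2\mid X,Y)\big\|_{L_2}\le C/I_m(2^{|\lambda|}).$$

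**Lemma 2.3.** *Let $L=2^J$ and $\kappa=L^{\alpha+1}/\{nI_m(L)\}$. Under (A.2), for all $y$ and $b\in V_J$,*
$$E\|\hat g_y-\Pi_{J+a}g_y\|_\nu^2\le C\kappa,\qquad E\|(\hat\Gamma-\Pi_{J+a}\Gamma)b\|_\nu^2\le C\kappa\|b\|^2.$$

We can now state the main result. Write $P_{\mathcal S}$ for the orthogonal projection on $\mathcal S$. Distances between projections are measured in operator norm.

**Theorem 2.1.** *Take $2^J\asymp L_n$. For every sequence $m=m_n\ge2$,*
$$\lim_{t\to\infty}\limsup_{n\to\infty}\sup_{\mathcal P}\Pr\big(\|\hat P-P_{\mathcal S}\|^2>t\,r_{n,m}\big)=0.$$
*With $m^*=n^{1/(2s+\alpha+1)}$, the rate takes three forms:*

(i) *if $2\le m\le K+2$, then $r_{n,m}=n^{-2s/(2s+2\alpha+3-m)}$;*

(ii) *if $K+3\le m\le m^*$, then $r_{n,m}\asymp\{nm^{\alpha-\rho}\ell(m^*/m)\}^{-2s/(2s+2\alpha+1-\rho)}$;*

(iii) *if $m\ge\max(m^*,K+3)$, then $r_{n,m}=n^{-2s/(2s+\alpha+1)}$.*

The same rate holds for the quantity bounded in (1.2).

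**Corollary 2.1.** *Fix a law of $(X,Y)$ and a time density satisfying (A.1)–(A.5). Suppose that $EY^4<\infty$, that $y\mapsto E(X\mid Y=y)$ is Lipschitz into $L_2[0,1]$, and that $\Lambda_1>\dots>\Lambda_d$. Then, with suitable signs,*
$$\|\hat\beta_j-\beta_j\|^2=O_p(r_{n,m}),\qquad j\le d.$$

No estimator does better, in any of the three regimes.

**Theorem 2.2.** *If $B$ is large enough, there is $c>0$ such that, for all large $n$ and all $m\ge2$,*
$$\inf_{\tilde P}\sup_{\mathcal P}\Pr\big(\|\tilde P-P_{\mathcal S}\|^2\ge c\,r_{n,m}\big)\ge\tfrac18,$$
*where the infimum is over all estimators. This holds already for Gaussian $X$ and uniform times and, when $d=1$, within the linear model.*

Finally, measurement error leads back to (1.3).

**Theorem 2.3.** *Suppose that independent $N(0,\sigma^2)$ errors are added to the observations, with $\sigma>0$ fixed. Then Theorem 2.2 and the displayed bound of Theorem 2.1 hold with $I_m(L)$ replaced by $\min(L^\alpha,m)$, with $k=0$ in step 1, and with constants depending also on $\sigma$. The resulting rate is of the order (1.3).*

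**Remark 2.2.** Suppose that the numbers of visits are i.i.d. copies of $N$, independent of everything else. If $N\le m$ and $\Pr(N=m)$ is bounded away from zero, the minimax rate is still $r_{n,m}$. For the upper bound, discard the subjects with fewer visits. For the lower bound, note that these data can be generated from data with $m$ visits.

## 3. Examples and comparison of rates

Let $W^u$ be the $L_2$-Sobolev space of order $u$ on $[0,1]$, and let $\mathcal H$ be the reproducing kernel Hilbert space of $\Gamma$.

**Lemma 3.1.** *Assumption (A.3) holds, for some $a$ and $B$, in either of the following cases:*

(a) *$\langle\Gamma b,b\rangle\asymp\|b\|_{-\nu}^2$, that is, $\mathcal H=W^\nu$ with equivalent norms;*

(b) *$\mathcal H$ is, with equivalent norms, a closed subspace of $W^\nu$ containing $C_c^\infty(0,1)$, and $\Gamma$ maps $L_2$ boundedly into $W^\alpha$.*

*In case (a) one may take $a=0$.*

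Case (a) covers Matérn processes of smoothness $\gamma$. Case (b) covers Brownian motion, its $K$-fold integral and the Brownian bridge. It also covers every $\Gamma$ with the trigonometric basis as eigenfunctions and eigenvalues of order $j^{-\alpha}$. The centred Gaussian versions of these processes satisfy (A.2) and (2.1). In the trigonometric case, the coefficient condition of Jiang and Wang (2015) gives the smoothness in (A.4) with $s=\alpha_2-(\alpha+1)/2$.

For fixed $m$, the exponent of $n$ in $r_{n,m}$ is at least $2s/(2s+2\alpha+1)$. This is more than $3/2$ times the best exponent in (1.2). Compared with (1.3), $r_{n,m}$ is smaller:

- by a power of $n$, for every fixed $m\ge3$, if $\gamma>1/2$;
- by a power of $\log n$, for every fixed $m\ge3$, if $\gamma=1/2$;
- by a diverging factor, for every $\gamma$, if $m\to\infty$ and $m=o(n^{\alpha/(2s+\alpha+1)})$.

**Example 3.1.** Take trigonometric eigenfunctions, eigenvalues $j^{-6}$ and $s=5$, so that $K=2$ and $H=1/2$. The squared errors are as follows.

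| Visits per subject | Bound (1.2) | Rate (1.3) | Minimax rate $r_{n,m}$ |
|---|---|---|---|
| $m=2$ | $n^{-2/9}$ | $n^{-10/23}$ | $n^{-10/23}$ |
| $m=3$ | $n^{-2/9}$ | $n^{-10/23}$ | $n^{-10/22}$ |
| $m=4$ | $n^{-2/9}$ | $n^{-10/23}$ | $n^{-10/21}$ |
| fixed $m\ge5$ | $n^{-2/9}$ | $n^{-10/23}$ | $(n\log n)^{-10/21}$ |

The complete-data rate $n^{-10/17}$ is reached at $m\asymp n^{1/17}$, whereas (1.3) requires $m\asymp n^{6/17}$.

**Example 3.2.** Brownian motion is the covariate process in the simulations of Jiang, Yu and Wang. Here $\alpha=2$. The minimax rate is $n^{-2s/(2s+5)}$ for two visits, and $(n\log n)^{-2s/(2s+5)}$ for any fixed $m\ge3$.

## 4. Concluding remarks

With exact measurements, the number of visits enters the exponent of the minimax rate. One visit per subject is spent on the unknown covariance operator, one evaluates the wavelet, and up to $K+1$ more serve for interpolation. Theorem 2.2 shows that, as far as rates are concerned, none of these costs can be avoided.

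Our assumptions and those of Jiang and Wang (2015) are not nested. We need no eigenvalue gaps for $\Gamma$, and Theorem 2.1 needs no smoothness of the inverse regression in $y$. On the other hand, we require (A.2), the link condition (A.3) and $s>1/2$. The comparison with (1.2) applies where both sets of conditions hold, as in Example 3.1.

Integer values of $\gamma$ are not treated. The procedure uses $\gamma$, $s$, $d$, $a$ and, for an unknown time density, $B$. Adaptation, measurement errors that shrink with $n$, and finite-sample performance are left open.

## Appendix A: Definitions

1. *Wavelets.* We use the orthonormal basis of Cohen, Daubechies and Vial (1993) on $[0,1]$, with $r$ continuous derivatives and at least $r$ vanishing moments, for an integer $r>\alpha+s$. The scaling functions form level $j_0$. We use the following standard properties.

   - Level $j$ contains $\asymp2^j$ functions, and each point lies in at most $C$ of their supports.
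   - A function $\psi_\lambda$ of level $j$ is supported within $C2^{-j}$ of $x_\lambda\in[0,1]$, and $\|\psi_\lambda^{(l)}\|_\infty\le C2^{j(l+1/2)}$ for $l\le r$.
   - For $|\lambda|>j_0$, $\psi_\lambda$ is orthogonal to polynomials of degree less than $r$.
   - For $0\le u<r$, $\|\cdot\|_u$ is equivalent to the norm of $W^u$.

2. *Divided differences* [de Boor (2005)]. For distinct nodes, let
   $$[t_0,\dots,t_k]g=\sum_i\frac{g(t_i)}{\prod_{l\ne i}(t_i-t_l)}.$$
   The polynomial interpolating $g$ at $t_1,\dots,t_k$ is
   $$Q(t)=\sum_{i\le k}[t_1,\dots,t_i]g\prod_{l<i}(t-t_l),$$
   and its error is $g(t)-Q(t)=[t,t_1,\dots,t_k]g\prod_{l\le k}(t-t_l)$.

   For $g\in C^k$, the Hermite–Genocchi formula states that $k!\,[t_0,\dots,t_k]g$ is the mean of $g^{(k)}(\sum_lu_lt_l)$, with $u$ uniform on the simplex. These identities also hold for functions with values in a Banach space.

## Appendix B: Proofs

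**Proof of Lemma 2.1.** Divide $[0,1]$ into $S=\lceil(nm)^{2/3}\rceil$ equal bins and put $\pi=1/(2B)$. Draw a $\operatorname{Bin}(nm,\pi)$ number of independent, uniformly distributed bin labels. For each label in turn, retain a visit chosen at random among the unretained visits whose time lies in that bin.

The demand for a bin is binomial with mean $\pi nm/S$, and the supply is binomial with at least twice that mean. By Chernoff's bound, some bin is exhausted with probability at most $2S\exp(-cnm/S)\to0$. On that event, for the analysis only, retain a uniformly random sequence of distinct visits instead, and redraw their times from $p$ restricted to the labelled bins.

Given the labels, the sequence of retained visits is uniform by symmetry. Given also this sequence, the retained times are independent and follow $p$ restricted to their bins. Hence visits are retained independently with probability $\pi$. Given the retained set, the times are i.i.d. with density $\bar p$, equal on each bin to $p/(S\int_{\rm bin}p)$.

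By (A.1), $|\bar p-1|\le B^2/S$. The joint law of the retained times is therefore within Kullback–Leibler divergence $nmB^4/S^2\to0$ of the uniform law. The whole construction is independent of the $(X_i,Y_i)$.

Put $m'=\max\{\min(m,K+3),\lfloor\pi m/2\rfloor\}$. A subject retains at least $m'$ visits with probability at least $\pi^{K+3}$. This is clear when $m'=\min(m,K+3)$, and otherwise follows from Chebyshev's inequality. With probability tending to one, at least $n'=\lfloor\pi^{K+3}n/2\rfloor$ subjects do so. Keep the first $n'$ of them and, by index, the first $m'$ retained visits of each. ∎

**Proof of Lemma 2.2.** For $|\lambda|=j_0$ or $k=0$, the claims are immediate from (A.2), because $I_m(2^{|\lambda|})\le C$. Otherwise let $L=2^{|\lambda|}$, $R=X-Q_\lambda$ and $\tau=(\tau_1,\dots,\tau_k)$.

The group $G_0$ is independent of $(X,Y,\tau)$, and $Q_\lambda\perp\psi_\lambda$. Hence $E(Z_\lambda\mid X,Y,\tau)=\omega_\lambda\langle X,\psi_\lambda\rangle$. The $D_l$ are independent, so $E\omega_\lambda=1$, and the first claim follows.

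By the Cauchy–Schwarz inequality on the support of $\psi_\lambda$,

$$E(Z_\lambda^2\mid X,Y,\tau)\le\omega_\lambda^2\Big\{\frac1q\int\psi_\lambda^2R^2+\Big(\int\psi_\lambda R\Big)^2\Big\}\le C\Big(\frac1m+\frac1L\Big)\omega_\lambda^2\int\psi_\lambda^2R^2.$$

Fix $\tau$. If $k\le K$, the interpolation error and Hermite–Genocchi formulas give $\|R(t)\|_{L_4}\le B\prod_l|t-\tau_l|$. If $k=K+1$, the recursion for divided differences gives

$$R(t)=\big([t,\tau_1,\dots,\tau_K]X-[\tau_{K+1},\tau_1,\dots,\tau_K]X\big)\prod_{l\le K}(t-\tau_l).$$

By Hermite–Genocchi and (A.2), the difference in parentheses has $L_4$ norm at most $B|t-\tau_{K+1}|^H$. In both cases, $\|R(t)\|_{L_4}\le C\prod_lD_l^{e_l}$ on the support of $\psi_\lambda$. Minkowski's inequality now yields

$$\big\|E(Z_\lambda^2\mid X,Y)\big\|_{L_2}\le C\Big(\frac1m+\frac1L\Big)E\Big(\omega_\lambda^2\prod_lD_l^{2e_l}\Big)=\frac{C(m^{-1}+L^{-1})}{\prod_{l\le k}ED_l^{-2e_l}}.\tag{B.1}$$

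For $1/L\le u\le1$ we have $\Pr(D_l\le u)\ge1-(1-u)^q\ge c\min(1,mu)$. Therefore

$$ED_l^{-2e_l}\ge cu^{-2e_l}\min(1,mu).\tag{B.2}$$

There are three cases.

- If $m\le K+2$, then $k=m-2$ and every $e_l$ equals 1. Taking $u=1/L$ bounds (B.1) by $CL^{-(m-2)}$.
- If $m\ge K+3$ and $L\le m$, taking $u=1/L$ bounds (B.1) by $CL^{-1-2\gamma}=CL^{-\alpha}$.
- If $m\ge K+3$ and $L>m$, then $ED_l^{-2}\ge cmL$ for $l\le K$. Moreover,
  $$ED_{K+1}^{-2H}\ge cm^{2H}(L/m)^{(2H-1)_+}\ell(L/m).$$
  For $H>1/2$ take $u=1/L$ in (B.2), and for $H<1/2$ take $u=1/m$. For $H=1/2$, combine the choice $u=1/m$ with
  $$ED_{K+1}^{-1}\ge\int_{1/L}^{1/m}u^{-2}\Pr(D_{K+1}\le u)\,du\ge cm\log(L/m).$$

In each case (B.1) is at most $C/I_m(L)$. ∎

**Proof of Lemma 2.3.** Given $(X,Y)$, the variables $Z_\lambda$ and $U(b)$ are independent, with means $\langle X,\psi_\lambda\rangle$ and $\langle X,b\rangle$. Thus $E\hat g_y=\Pi_{J+a}g_y$ and $E\hat\Gamma b=\Pi_{J+a}\Gamma b$.

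Also $E\{U(b)^2\mid X,Y\}=\int b^2X^2$, which has $L_2$ norm at most $B^2\|b\|^2$. By Lemma 2.2 and Cauchy–Schwarz,

$$E\{Z_\lambda^2U(b)^2\}+EZ_\lambda^2\,EU(b)^2\le C\|b\|^2/I_m(2^{|\lambda|}).$$

The sample covariance of variables $F,F'$ is a U-statistic with variance at most $Cn^{-1}\{E(F^2F'^2)+EF^2EF'^2\}$. So the coefficient of $\psi_\lambda$ in $\hat\Gamma b$ has variance at most $C\|b\|^2/\{nI_m(2^{|\lambda|})\}$. The same bound without $\|b\|^2$ holds for $\hat g_y$.

Since $L^\alpha/I_m(L)$ and $I_m(L)$ are nondecreasing,

$$\sum_{j\le J+a}\frac{2^j\,2^{j\alpha}}{nI_m(2^j)}\le C\kappa,$$

which proves both bounds. ∎

**Proof of Theorem 2.1.** By Lemma 2.1 we may assume uniform times. Let $L=2^J$ and $\Pi=\Pi_{J+a}$. By (2.5), $L^\alpha\kappa\asymp L^{-2s}\asymp r_{n,m}$.

Regard $\Delta=\hat\Gamma-\Pi\Gamma$ as an operator from $(V_J,\|\cdot\|)$ to $(V_{J+a},\|\cdot\|_\nu)$. Summing Lemma 2.3 over an orthonormal basis of $V_J$ gives

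$$E\|\Delta\|_{\rm HS}^2\le CL\kappa\le CL^{1-2s}L^{-2\nu}.$$

Since $s>1/2$ and $L\to\infty$, the event $\Omega=\{\|\Delta\|\le L^{-\nu}/(2B)\}$ has probability tending to one, uniformly over $\mathcal P$. On $\Omega$, (A.3) gives

$$\|b\|\le2BL^\nu\|\hat\Gamma b\|_\nu,\qquad b\in V_J.\tag{B.3}$$

Put $b_y^*=\Pi_Jb_y$. The coefficients in (2.2) are bounded by $1/2$, so (A.4) gives $\|b_y\|\le C$ and $\|b_y-b_y^*\|\le CL^{-s}$. By (A.3),

$$\|\Gamma(b_y-b_y^*)\|_\nu\le B\|b_y-b_y^*\|_{-\nu}\le CL^{-\nu-s}.$$

By the definition of $\hat b_y$, the function $\hat\Gamma(\hat b_y-b_y^*)$ is the $\|\cdot\|_\nu$-orthogonal projection on $\hat\Gamma V_J$ of

$$\hat g_y-\hat\Gamma b_y^*=(\hat g_y-\Pi g_y)-\Delta b_y^*+\Pi\Gamma(b_y-b_y^*).$$

Hence (B.3) and Lemma 2.3 imply

$$E\big(\|\hat b_y-b_y\|^21_\Omega\big)\le C(L^\alpha\kappa+L^{-2s})\le Cr_{n,m}.$$

Let $\delta^2=\int\|\hat b_y-b_y\|^2\,d\Phi(y)$. Then $E(\delta^21_\Omega)\le Cr_{n,m}$ and $\|\hat M-M\|\le\delta^2+C\delta$. The operator $M$ has range $\mathcal S$, and its nonzero eigenvalues are at least $1/B$. The Davis–Kahan theorem gives $\|\hat P-P_{\mathcal S}\|\le C\|\hat M-M\|$, and Markov's inequality proves the displayed bound.

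Forms (i) and (iii) follow directly from (2.5). In case (ii), $x=L_n/m\ge1$ solves

$$x^{2s+2\alpha+1-\rho}/\ell(x)=(m^*/m)^{2s+\alpha+1}.$$

So $\ell(x)\asymp\ell(m^*/m)$, which gives (ii). ∎

**Proof of Corollary 2.1.** Assume uniform times, as before, and condition on the first half of the sample. Let $\tilde G$ and $\tilde G_e$ have entries $\langle\Gamma\hat u_l,\hat u_{l'}\rangle$ and $\langle\Gamma_e\hat u_l,\hat u_{l'}\rangle$. By (A.2), $E\{E(|U_i|^2\mid X_i)\}^2\le C$. Hence $\hat G-\tilde G$ and $\bar U-EU_1$ are $O_p(n^{-1/2})$.

Given the responses, the $U_{(i)}$ are independent. Write $\mu_i$ for their conditional means and $v_i$ for the conditional means of $|U_{(i)}|^2$. The Lipschitz condition and $EY^4<\infty$ give

$$\sum_i|\mu_{i+1}-\mu_i|^2+\max_i|\mu_i|^2\le C\big(1+\max_iY_i^2\big)=O_p(n^{1/2}).$$

The symmetric part of $\mu_i\mu_{i+1}^T$ equals

$$\tfrac12\big\{\mu_i\mu_i^T+\mu_{i+1}\mu_{i+1}^T-(\mu_{i+1}-\mu_i)(\mu_{i+1}-\mu_i)^T\big\}.$$

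So the symmetrized first term of $\hat G_e$ has conditional mean $n_2^{-1}\sum_i\mu_i\mu_i^T+O_p(n^{-1/2})$. The leading part is an average of i.i.d. terms with bounded variance. The summands of $\hat G_e$ are conditionally 1-dependent, so the conditional variance is at most $Cn^{-2}\sum_iv_i^2=O_p(n^{-1})$. Therefore $\hat G_e-\tilde G_e=O_p(n^{-1/2})$.

Put $u_l=P_{\mathcal S}\hat u_l$. By Theorem 2.1, $\|u_l-\hat u_l\|=O_p(r_{n,m}^{1/2})$, so the $u_l$ form an asymptotically orthonormal basis of $\mathcal S$. Let $G,G_e$ be the matrices of the forms $\Gamma,\Gamma_e$ in this basis. Since $r_{n,m}\ge n^{-1}$, they differ from $\hat G,\hat G_e$ by $O_p(r_{n,m}^{1/2})$.

By (A.4), the eigenvalues of $G$ are bounded away from zero with probability tending to one. The problem $G_ec=\Lambda Gc$ has the simple eigenvalues $\Lambda_j$, and its $G$-normalized eigenvectors are the coordinates of $\pm\beta_j$. Perturbation of simple eigenvectors in dimension $d$ completes the proof. ∎

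For the lower bound, let $X_0$ be the centred Gaussian process whose covariance operator satisfies $\Gamma_0\psi_\lambda=2^{-\alpha|\lambda|}\psi_\lambda$. Its reproducing kernel norm is $\|\cdot\|_\nu$. For distinct times $T=(T_1,\dots,T_m)$, let $\Sigma_T$ be the covariance matrix of $X_0(T)$. The minimum-norm interpolation identity reads

$$|g|_T^2:=g(T)^T\Sigma_T^{-1}g(T)=\min\{\|h\|_\nu^2:h(T_i)=g(T_i)\text{ for all }i\}.\tag{B.4}$$

The next lemma is the converse of Lemma 2.2.

**Lemma B.1.** *Let the times be uniform, and let $\mathcal E$ be the event that some $T_i$ lies in $[2/3,1]$. Let $\psi_\lambda$ have a large level $J$, with its support and centre in $(0,1/3)$. Then, with $L=2^J$,*
$$E\big\{|\psi_\lambda|_T^2\,(1_{\mathcal E}+L^{-1})\big\}\le CI_m(L).$$

**Proof.** Put $g=L^{-1/2}\psi_\lambda$ and $x=x_\lambda$. Choose $\delta=C/L\le1/3$ so that $g(t)=0$ for $|t-x|\ge\delta$. Then $\|g^{(l)}\|_\infty\le C\delta^{-l}$ for $l\le K$. Label the times $t_1,\dots,t_m$ by increasing distance from $x$, and let $D_i=\max(|t_i-x|,\delta)$.

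*Step 1: a deterministic bound.* We show that

$$|g|_T^2\le C\,1\{|t_1-x|<\delta\}\prod_{i=2}^{\min(m,K+2)}D_i^{-2e_{i-1}}.\tag{B.5}$$

If $|t_1-x|\ge\delta$, take $h=0$ in (B.4). Assume from now on that $|t_1-x|<\delta$, and put $m_0=\min(m,K+1)$.

Fix $i\le m_0$. Let $t_1,\dots,t_{i'}$ be those of $t_1,\dots,t_i$ that lie within $2\delta$ of $x$, and put $F(t)=\prod_{i'<l\le i}(t-t_l)$. Since $g$ vanishes at the other nodes,

$$[t_1,\dots,t_i]g=[t_1,\dots,t_{i'}](g/F),$$

where $g/F$ is set to zero off the support of $g$. On that support, $|t-t_l|\ge D_l/2\ge\delta$ for $l>i'$. By Leibniz's rule, the derivative of $g/F$ of order $i'-1$ is at most $C\delta^{1-i'}\prod_{i'<l\le i}D_l^{-1}$. Hermite–Genocchi then gives

$$|[t_1,\dots,t_i]g|\le C\prod_{l=2}^iD_l^{-1}.$$

Let $Q$ interpolate $g$ at $t_1,\dots,t_{m_0}$. Newton's formula shows that, for $R\ge D_{m_0}$,

$$\sup_{|t-x|\le R}|Q(t)|\le C\prod_{l=2}^{m_0}(R/D_l).\tag{B.6}$$

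If $m\le K+1$, take $h=Q$ in (B.4) and $R=1$ in (B.6). This gives (B.5), because all norms on the polynomials of degree at most $K$ are equivalent.

If $m\ge K+2$, put $R=D_{K+2}\le1$. When $R\le2\delta$, the choice $h=g$ has $\|h\|_\nu^2=L^{2\gamma}$, which gives (B.5). When $R>2\delta$, take

$$h(t)=\chi\{(t-x)/R\}Q(t),$$

where $\chi$ is a fixed smooth function equal to 1 on $[-1/2,1/2]$ and to 0 outside $(-1,1)$.

This $h$ agrees with $g$ at every time. At $t_i$ with $i\le K+1$, either $g=Q=0$ or $\chi=1$. At the other times both $g$ and $\chi$ vanish. Scaling of the Sobolev norm and (B.6) give

$$\|h\|_\nu^2\le CR^{1-2\nu}\sup_{|t-x|\le R}Q(t)^2\le CR^{2K-2\gamma}\prod_{l=2}^{K+1}D_l^{-2}.$$

Since $2K-2\gamma=-2H$, this is (B.5).

*Step 2: the expectation.* Recall that $|\psi_\lambda|_T^2=L|g|_T^2$, and note that $\int_0^1\max(|t-x|,\delta)^{-2}dt\le CL$.

Suppose that $m\le K+2$. Bound each factor in (B.5) by $D_i^{-2}$ and sum over the $m!$ orderings of the times. This gives $E|\psi_\lambda|_T^2\le CL^{m-1}$. On $\mathcal E$ we have $D_m\ge1/3$, so the last factor is bounded and $E(|\psi_\lambda|_T^21_{\mathcal E})\le CL^{m-2}$. The lemma follows in this case.

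Suppose that $m\ge K+3$. If $L\le m$, use $|\psi_\lambda|_T^2\le\|\psi_\lambda\|_\nu^2=L^\alpha$. If $L>m$, the $K+2$ smallest distances $u_1<\dots<u_{K+2}$ from $x$ have joint density at most

$$(2m)^{K+2}(1-u_{K+2})^{m-K-2}\le Cm^{K+2}e^{-mu_{K+2}}.$$

Integrating (B.5) gives

$$E|\psi_\lambda|_T^2\le CL\,(m\delta)\,(mL)^K\,m^{2H}\int_0^\infty\max(z,m\delta)^{-2H}e^{-z}\,dz.$$

The integral is at most $C(L/m)^{(2H-1)_+}\ell(L/m)$, so the right side is at most $CI_m(L)$. ∎

**Proof of Theorem 2.2.**

*Step 1: a family of models.* Fix distinct wavelets $\phi_1,\dots,\phi_d$ of one level, supported in $[2/3,1]$. Let $\xi_0\le1$ be their common eigenvalue under $\Gamma_0$.

Take $L=2^J\asymp L_n$, and choose $N\asymp L$ wavelets of level $J$ as in Lemma B.1. For $\theta\in\{-1,1\}^N$ and a constant $c_1\le1$ to be chosen, put

$$\zeta_\theta=\epsilon\sum_\lambda\theta_\lambda\psi_\lambda,\qquad \epsilon=c_1L^{-s-\alpha-1/2},\qquad w_\theta=\phi_1+\zeta_\theta.$$

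Write $\xi=L^{-\alpha}$ and $\eta=\|\zeta_\theta\|^2=N\epsilon^2$. For large $n$, we have $\eta\le\xi$ and $\|\zeta_\theta\|_\nu^2=L^\alpha\eta\le L^{-1}$.

Let $V_0,\dots,V_d$ be independent standard normal variables, independent of $X_0$, and set

$$X=X_0+V_0w_\theta+\sum_{l=1}^dV_l\phi_l.$$

Put $Y=V_1$ if $d=1$, and $Y=\sum_{l=1}^d2^l1\{V_l>0\}$ otherwise. The times are uniform.

*Step 2: the models belong to $\mathcal P$.* By the wavelet bounds of Appendix A,

$$E\{X_0^{(K)}(t)-X_0^{(K)}(t')\}^2\le C\sum_j2^{-2jH}\min(1,4^j|t-t'|^2)\le C|t-t'|^{2H}.$$

The series for the derivatives of $X_0$ up to order $K$ converge in mean square, uniformly in $t$. Since $\|w_\theta\|_\nu\le C$, Sobolev embedding and Gaussianity give (A.2).

The covariance operator is

$$\Gamma=\Gamma_0+w_\theta\otimes w_\theta+\sum_l\phi_l\otimes\phi_l.$$

It satisfies $\|b\|_{-\nu}^2\le\langle\Gamma b,b\rangle\le C\|b\|_{-\nu}^2$, so (A.3) holds by Lemma 3.1(a).

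Direct calculation gives

$$\Gamma\phi_1=(\xi_0+2)\phi_1+\zeta_\theta,\qquad \Gamma\zeta_\theta=(\xi+\eta)\zeta_\theta+\eta\phi_1,$$

and $\Gamma\phi_l=(\xi_0+1)\phi_l$ for $l\ge2$. Hence

$$u_\theta=\phi_1-\frac{\zeta_\theta}{\xi+\eta}\quad\text{satisfies}\quad\Gamma u_\theta=\Big(\xi_0+2-\frac{\eta}{\xi+\eta}\Big)\phi_1,$$

where the scalar factor lies in $[1,3]$.

The variables $V_l-\langle\Gamma^{-1}\phi_l,X\rangle$, $1\le l\le d$, are uncorrelated with $X$ and hence jointly independent of it. So (1.1) holds with

$$\mathcal S_\theta=\operatorname{span}(u_\theta,\phi_2,\dots,\phi_d),$$

and the model is linear if $d=1$. Condition (2.1) holds by Gaussianity. The displayed basis is both orthogonal and $\Gamma$-orthogonal, and $\|u_\theta-\phi_1\|\le CL^{-s}$. This gives (A.4).

Finally, $b_y=\sum_l\operatorname{cov}(V_l,1\{Y\le y\})\Gamma^{-1}\phi_l$. The coefficients do not depend on $n$ or $\theta$, and $E\{(V_1,\dots,V_d)\mid Y\}$ has a nonsingular covariance matrix. The $\Gamma^{-1}\phi_l$ are orthogonal, with norms bounded below. So (A.5) holds. All these conditions hold with one constant $B$ that does not depend on $c_1$.

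*Step 3: neighbouring models are close.* Reveal $V_1,\dots,V_d$ as well, which can only increase divergences. Given these variables and $T$, the vector $\Sigma_T^{-1/2}\{X(T)-\sum_{l\ge1}V_l\phi_l(T)\}$ is $N(0,I+zz^T)$, where $z=\Sigma_T^{-1/2}w_\theta(T)$.

For covariance matrices $S_1,S_2\ge I$, the sum of the two Kullback–Leibler divergences between $N(0,S_1)$ and $N(0,S_2)$ is

$$\tfrac12\big\|S_2^{-1/2}(S_1-S_2)S_1^{-1/2}\big\|_F^2\le\tfrac12\|S_1-S_2\|_F^2.$$

Also $\|zz^T-z'z'^T\|_F\le|z-z'|(|z|+|z'|)$. So if $\theta$ and $\theta'$ differ only at $\lambda$, the conditional divergence for one subject is at most

$$2\epsilon^2|\psi_\lambda|_T^2\big(|w_\theta|_T+|w_{\theta'}|_T\big)^2.$$

By (B.4), $|w_\theta|_T\le C$ always. Off $\mathcal E$ we have $\phi_1(T)=0$, so $|w_\theta|_T^2\le\|\zeta_\theta\|_\nu^2\le L^{-1}$. By Lemma B.1 and (2.5), the divergence for the whole sample is at most

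$$Cn\epsilon^2I_m(L)\le Cc_1^2.$$

Choose $c_1$ so small that, by Pinsker's inequality, neighbouring models are within $1/2$ in total variation.

*Step 4: conclusion.* Let $\operatorname{Ham}$ denote Hamming distance. By Assouad's lemma [Tsybakov (2009), Theorem 2.12], every estimator $\hat\theta$ has $E_\theta\operatorname{Ham}(\hat\theta,\theta)\ge N/4$ for some $\theta$. For that $\theta$, we have $\operatorname{Ham}(\hat\theta,\theta)\ge N/8$ with probability at least $1/8$.

For large $n$, the $u_\theta$ have a common norm in $[1,2]$ and positive inner products. They are orthogonal to $\phi_2,\dots,\phi_d$. Therefore

$$\|P_{\mathcal S_\theta}-P_{\mathcal S_{\theta'}}\|^2\ge\tfrac18\|u_\theta-u_{\theta'}\|^2\ge c\,\epsilon^2L^{2\alpha}\operatorname{Ham}(\theta,\theta').$$

Given $\tilde P$, let $\hat\theta$ minimize $\|\tilde P-P_{\mathcal S_\theta}\|$ over $\theta$. Then

$$\|\tilde P-P_{\mathcal S_\theta}\|\ge\tfrac12\|P_{\mathcal S_{\hat\theta}}-P_{\mathcal S_\theta}\|.$$

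Since $N\epsilon^2L^{2\alpha}\asymp L^{-2s}\asymp r_{n,m}$, the theorem follows. ∎

**Proof of Theorem 2.3.** The function $\min(L^\alpha,m)$ has the monotonicity properties of $I_m$ used above. With $k=0$ and $q=m-1$, the scores remain conditionally unbiased, and

$$E(Z_\lambda^2\mid X,Y)\le\langle X,\psi_\lambda\rangle^2+q^{-1}\Big(\int\psi_\lambda^2X^2+\sigma^2\Big).$$

Taylor's formula, (A.2) and the vanishing moments give $\|\langle X,\psi_\lambda\rangle\|_{L_4}\le C2^{-\nu|\lambda|}$. So Lemma 2.2 holds with the new function. Now $E\{U(b)^2\mid X,Y\}=\int b^2(X^2+\sigma^2)$, and the rest of the upper bound is unchanged.

For the lower bound, replace $\Sigma_T$ by $\Sigma_T+\sigma^2I$ in the definition of $|\cdot|_T$. Then

$$|g|_T^2\le\min\Big\{\|g\|_\nu^2,\ \sigma^{-2}\sum_ig(T_i)^2\Big\},$$

so $E|\psi_\lambda|_T^2\le\min(L^\alpha,m/\sigma^2)$. This replaces Lemma B.1. Solving (2.5) gives (1.3). ∎

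**Proof of Lemma 3.1.** We use the identity

$$\|\Gamma b\|_{\mathcal H}=\langle\Gamma b,b\rangle^{1/2}=\sup\{\langle h,b\rangle:\|h\|_{\mathcal H}\le1\}.$$

In both cases $\|h\|_\nu\asymp\|h\|_{\mathcal H}$ on $\mathcal H$. Hence $\|\Gamma b\|_\nu\le C\|\Gamma b\|_{\mathcal H}\le C\|b\|_{-\nu}$, which is the first part of (A.3).

Let $b\in V_J$ be nonzero and put $L=2^J$. In case (a),

$$\|\Pi_J\Gamma b\|_\nu\ge\frac{\langle\Gamma b,b\rangle}{\|b\|_{-\nu}}\ge c\|b\|_{-\nu}\ge cL^{-\nu}\|b\|.$$

In case (b), take a smooth cutoff $0\le\chi\le1$ that vanishes within $\epsilon/L$ of the endpoints and equals 1 beyond distance $2\epsilon/L$. Choose it so that $\|\chi^{(l)}\|_\infty\le C(L/\epsilon)^l$ for $l\le r$. Since $\|b\|_\infty^2\le CL\|b\|^2$, a small fixed $\epsilon$ gives $\langle\chi b,b\rangle\ge\|b\|^2/2$.

The inequalities $\|b^{(l)}\|\le CL^l\|b\|$, Leibniz's rule and interpolation give $\|\chi b\|_\nu\le CL^\nu\|b\|$. The function $\chi b$ lies in $\mathcal H$, being a $W^\nu$-limit of functions in $C_c^\infty(0,1)$. Therefore

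$$\|\Gamma b\|_\nu\ge c\|\Gamma b\|_{\mathcal H}\ge cL^{-\nu}\|b\|.$$

On the other hand,

$$\|(I-\Pi_{J+a})\Gamma b\|_\nu\le2^{-(J+a)\nu}\|\Gamma b\|_\alpha\le C2^{-a\nu}L^{-\nu}\|b\|.$$

Taking $a$ large completes the proof. ∎

## References

Bakhvalov, N. S. (1959). On the approximate calculation of multiple integrals. *Vestnik Moskov. Univ.* **4** 3–18.

Cai, T. T. and Li, Y. (2026). The cost of discretization in functional linear regression. Preprint, as reported in Yan and Yao (2026b).

Cardot, H. and Johannes, J. (2010). Thresholding projection estimators in functional linear models. *J. Multivariate Anal.* **101** 395–408.

Chen, R., Tian, S., Huang, D., Lin, Q. and Liu, J. S. (2023). On the optimality of functional sliced inverse regression. arXiv:2307.02777.

Cohen, A., Daubechies, I. and Vial, P. (1993). Wavelets on the interval and fast wavelet transforms. *Appl. Comput. Harmon. Anal.* **1** 54–81.

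Cohen, A., Hoffmann, M. and Reiß, M. (2004). Adaptive wavelet Galerkin methods for linear inverse problems. *SIAM J. Numer. Anal.* **42** 1479–1501.

de Boor, C. (2005). Divided differences. *Surv. Approx. Theory* **1** 46–69.

Duan, N. and Li, K.-C. (1991). Slicing regression: A link-free regression method. *Ann. Statist.* **19** 505–530.

Ferré, L. and Yao, A. F. (2003). Functional sliced inverse regression analysis. *Statistics* **37** 475–488.

Ferré, L. and Yao, A. F. (2005). Smoothed functional inverse regression. *Statist. Sinica* **15** 665–683.

Hall, P. and Horowitz, J. L. (2007). Methodology and convergence rates for functional linear regression. *Ann. Statist.* **35** 70–91.

Hsing, T. and Carroll, R. J. (1992). An asymptotic theory for sliced inverse regression. *Ann. Statist.* **20** 1040–1061.

Hsing, T. and Ren, H. (2009). An RKHS formulation of the inverse regression dimension-reduction problem. *Ann. Statist.* **37** 726–755.

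Jiang, C.-R. and Wang, J.-L. (2015). Correction: Inverse regression for longitudinal data. *Ann. Statist.* **43**.

Jiang, C.-R., Yu, W. and Wang, J.-L. (2014). Inverse regression for longitudinal data. *Ann. Statist.* **42** 563–591.

Kassi, O. and Patilea, V. (2025). Optimal inference for the mean of random functions. arXiv:2504.11025.

Li, K.-C. (1991). Sliced inverse regression for dimension reduction. *J. Amer. Statist. Assoc.* **86** 316–342.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.

Yan, S. and Yao, F. (2026a). Functional linear regression from sparse to dense designs: A pooling-ridge method and minimax optimality. arXiv:2608.25468.

Yan, S. and Yao, F. (2026b). Functional principal component analysis: Minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.

Yao, F., Lei, E. and Wu, Y. (2015). Effective dimension reduction for sparse functional data. *Biometrika* **102** 421–437.

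Zhu, L.-P., Zhu, L.-X. and Feng, Z.-H. (2010). Dimension reduction in regressions through cumulative slicing estimation. *J. Amer. Statist. Assoc.* **105** 1455–1466.
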